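\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathscr A}
\newcommand{\cF}{\mathscr F}
\newcommand{\cH}{\mathscr H}
\newcommand{\bone}{\mathbf 1}
\newcommand{\MF}{\mathsf{MF}}
\newcommand{\hres}{\mathsf{hres}}
\newcommand{\Muk}{\mathsf{Muk}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\KS}{KS}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\str}{str}

\title{A closed formula for the categorical primitive form of the
$A_n$ singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
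\maketitle

\begin{abstract}
C\u ald\u araru, Li and Tu proved that $\MF(\frac{1}{n+1}x^{n+1})$ has a
unique categorical primitive form up to scale, and that its genus zero
invariants are those of Saito. We give an elementary proof of both
statements. If Hochschild chains are written as series in $x^{-1}$, the
primitive form is the solution of $F'\zeta-u\zeta'=1$, where $F$ is the
versal unfolding. The axioms then follow by counting degrees, and the two
Frobenius manifolds are given by the same formulas.
\end{abstract}

\section{Introduction}

\paragraph{Categorical versus classical primitive forms.}
Kontsevich~\cite{Kon} proposed that enumerative invariants should be
recoverable from Calabi-Yau categories. For a category of matrix
factorizations, the expected answer in genus zero is the Frobenius manifold
that K.~Saito's primitive forms attach to the singularity~\cite{Sai,ST}.
C\u ald\u araru, Li and Tu~\cite{CLT} defined categorical primitive forms
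and confirmed this expectation for $W=\frac1{n+1}x^{n+1}$. Their result has
two parts: the categorical primitive form exists and is unique up to scale,
and its genus zero invariants agree with those of Saito's form $dx$.

\paragraph{The reconstruction and the formality approaches.}
In~\cite{CLT} the primitive form is obtained by homological perturbation and
obstruction theory. For the comparison, the authors trivialize the
Getzler-Gauss-Manin connection and run the algorithm of~\cite{LLSS} to third
order. This produces a four-point function, which they match with its known
classical value. The WDVV reconstruction theorem of~\cite{FJR} then
determines the remaining invariants.

Tu~\cite{Tu1} later compared the categorical and classical variations of
semi-infinite Hodge structures for every isolated singularity, with the
pairings matched up to a constant. This much more general theorem rests on
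Kontsevich formality, Tsygan formality, and the compatibility of the latter
with the Connes operator. Existence and uniqueness can also be approached
through the bijection of Amorim-Tu~\cite{AT} between primitive forms and
good splittings; see~\cite{Tu2}. For a single function without parameters,
the comparison is due to Shklyarov~\cite{Shk1,Shk2}, and the constant in the
pairing was determined by Brown-Walker~\cite{BW}.

\paragraph{The present paper.}
We prove both parts of the theorem of~\cite{CLT} directly from the
chain-level definitions (Theorems~\ref{thm:primitive}
and~\ref{thm:comparison}). Let $F$ be the versal unfolding of $W$. If the
Hochschild chain $\epsilon|\epsilon^k$ is renamed $x^{-k-1}$, the cyclic
differential of the whole versal family becomes
\[ D=F'-u\partial_x , \]
acting on Laurent series modulo polynomials. Before passing to this
quotient, $D$ can be inverted by a geometric series. So the cycles are the
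polar parts of the series $D^{-1}p$ with $p$ a polynomial, and the primitive
form turns out to be
\[ \zeta=D^{-1}1=\frac1{F'}-u\,\frac{F''}{(F')^3}+\cdots . \]
None of the results of the previous paragraph is used. In particular we need
no formality theorem, no reconstruction theorem, and no computation of flat
coordinates or of individual correlators. The argument is specific to one
variable. We do not discuss the separate computations of Costello's
invariants in~\cite{CLT}.

\paragraph{Sources of the ideas.}
The renaming is a concrete form of Koszul duality~\cite{Dyc,Tu0} and of the
de Rham models for Hochschild homology in~\cite{Seg,CT}. Polar parts are
local cohomology classes, which appear in this context in~\cite{Pre,BW}.
Proposition~\ref{prop:coh} is essentially Lazarev's computation for Moore
algebras~\cite[Proposition 7.1]{Laz}. The counts in
Lemmas~\ref{lem:dict} and~\ref{lem:mukai} extend to the family those made on
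the central fiber in~\cite{CLT}. Deducing uniqueness from positivity of
weights follows~\cite{Sai,CLT}. Inverting the twisted differential by a
geometric series is a standard way to compute higher residues~\cite{LLS,MP}.
Our contribution is to apply this inversion to the cyclic complex of the
family itself, where it gives the primitive form and the comparison at once.

\paragraph{Contents of the paper.}
Section~\ref{sec:hoch} computes the Hochschild cohomology and the negative
cyclic homology of the versal family. Section~\ref{sec:prim} computes the
connection and the pairing, and recalls the axioms.
Section~\ref{sec:inv} proves the two theorems.

\paragraph{Notations and Conventions.}
Let $\K$ be a field of characteristic zero and let $n\ge1$. Put
\[ R=\K[[t_0,\dots,t_{n-1}]],\qquad S=R[[u]],\qquad
F=\frac{x^{n+1}}{n+1}+\sum_{j=0}^{n-1}t_jx^j=\sum_k f_kx^k . \]
The maximal ideals of $R$ and $S$ are $\mathfrak m$ and $I$. Primes and
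degrees refer to the variable $x$, and $\Res$ is the coefficient of
$x^{-1}$. Signs are Koszul signs for the shifted parity, as in~\cite{She}.

\section{Hochschild invariants of $\cA_n$}\label{sec:hoch}

In this section we rewrite the Hochschild complexes of the versal family in
terms of $F$, and solve the equation for a negative cyclic cycle.

\paragraph{The versal family.}
The invariants of $\MF(W)$ are defined in~\cite{CLT} through the minimal
model $A_n$ of Dyckerhoff's generator~\cite{Dyc} and its deformation
$\cA_n=R\bone\oplus R\epsilon$. Here $\bone$ is even, $\epsilon$ is odd, and
\[ \mu_k(\epsilon,\dots,\epsilon)=f_k\bone\quad(k\ge0),\qquad
\mu_2(\bone,a)=a,\qquad \mu_2(a,\bone)=(-1)^{|a|}a . \]
For $k\ne2$ the product $\mu_k$ vanishes if one of its inputs is $\bone$.
The algebra $A_n$ is the fiber at $t=0$.

All Hochschild complexes are reduced. Thus a chain $a_0|a_1|\cdots|a_k$ is
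zero if $a_i=\bone$ for some $i\geq1$, and cochains are determined by their
values on $(\epsilon,\dots,\epsilon)$. Since the shifted parity of
$\epsilon$ is even, moving $\epsilon$ past anything produces no sign.

\paragraph{Hochschild cohomology.}
For $p=\sum p_kx^k\in R[[x]]$ define cochains by
$\varphi_p(\epsilon^{\otimes k})=p_k\bone$ and
$\psi_p(\epsilon^{\otimes k})=p_k\epsilon$. These are all the even and all
the odd cochains, respectively. For $v\in\Der(R)$ we have
\begin{equation}\label{eq:cochains}
v(\mu)=\varphi_{v(F)},\qquad
\nu:=\prod_k(2-k)\mu_k=\varphi_{2F-xF'} .
\end{equation}
The Kodaira-Spencer map is $\KS(v)=[v(\mu)]$.

\begin{Proposition}\label{prop:coh}
The map $p\mapsto[\varphi_p]$ is a ring isomorphism
$R[x]/(F')\cong HH^*(\cA_n)$, under which $\KS(v)=v(F)$. In particular $\KS$
is an isomorphism.
\end{Proposition}

\begin{proof}
We have $[\mu,\varphi_p]=0$, because
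$\mu_2(\bone,\epsilon)+\mu_2(\epsilon,\bone)=0$. We have
$[\mu,\psi_p]=\varphi_{F'p}$, because $\psi_p$ can be inserted in any of the
$k$ slots of $\mu_k$, while inserting $\mu$ in $\psi_p$ gives zero. The cup
product $\varphi_p\cup\varphi_q$ involves only $\mu_2(\bone,\bone)$, so it
equals $\varphi_{pq}$. Hence $HH^*(\cA_n)=R[[x]]/(F')$. Since $F'$ is monic
and congruent to $x^n$ modulo $\mathfrak m$, Weierstrass division identifies
this ring with $R[x]/(F')$. It has the basis $x^j=\partial_{t_j}F$,
$0\le j<n$.
\end{proof}

\paragraph{Chains as Laurent series.}
Let $L$ be the ring of series $h=\sum_{k\le d}h_kx^k$, where $d$ is any
integer, $h_k\in S$, and $h_k\to0$ in the $I$-adic topology as
$k\to-\infty$. Write $h=h_++h_-$ according to the decomposition
$L=S[x]\oplus L_-$, where $L_-$ consists of the series with only negative
powers of $x$.

The negative cyclic complex of the family is
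$\varprojlim_N CC_*(\cA_n/\mathfrak m^N\cA_n)[[u]]$, with differential
$b+uB$. It is the $I$-adic completion of the free $S$-module on the odd
chains $\epsilon|\epsilon^k$ and the even chains $\bone|\epsilon^k$,
$k\ge0$. We identify it with $L_-\oplus L_-\,dx$ by setting
\[ \epsilon|\epsilon^k=x^{-k-1},\qquad \bone|\epsilon^k=x^{-k-1}dx . \]

We recall the operators on chains; see \cite[Section 3]{She} or
\cite[Section 2]{AT}. The differential $b$ applies $\mu$ to a cyclically
consecutive block of letters, in all possible ways. The Connes operator $B$
sums the cyclic rotations of a chain and puts $\bone$ in front. The operator
$\Gamma$ multiplies $a_0|\cdots|a_k$ by $-k$. Finally, for a cochain
$\varphi$,
\begin{align*}
b^{1|1}(\varphi;a_0|\cdots|a_k)&=\sum\pm\,
 \mu(\dots,\varphi(\dots),\dots,a_0,\dots)|\cdots,\\
B^{1|1}(\varphi;a_0|\cdots|a_k)&=\sum\pm\,
 \bone|\cdots|\varphi(\dots)|\cdots|a_0|\cdots,
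\end{align*}
where the letters $a_i$ keep their cyclic order.

\begin{Lemma}\label{lem:dict}
Put $D=F'-u\partial_x$. The differential $b+uB$ vanishes on even chains. For
an odd chain $h\in L_-$ and $p\in R[x]$,
\[ (b+uB)h=(Dh)_-\,dx,\qquad \Gamma h=(x\partial_x+1)h, \]
\[ b^{1|1}(\varphi_p;h)=(ph)_-,\qquad B^{1|1}(\varphi_p;h)=0 . \]
\end{Lemma}

\begin{proof}
In $b$, a block not containing $a_0$ produces a unit after a bar, and so
contributes zero. On $\bone|\epsilon^k$ the only remaining terms come from
$\mu_2(\bone,\epsilon)$ and $\mu_2(\epsilon,\bone)$, and they cancel. Also
$B(\bone|\epsilon^k)=0$. In $\epsilon|\epsilon^k$ there are $m$ blocks of
length $m\le k+1$ containing $a_0$. Therefore
\begin{align*}
b(\epsilon|\epsilon^k)&=\sum_{m=1}^{k+1}mf_m\,\bone|\epsilon^{k+1-m}
 =(F'x^{-k-1})_-\,dx,\\
B(\epsilon|\epsilon^k)&=(k+1)\,\bone|\epsilon^{k+1}=-(x^{-k-1})'\,dx .
\end{align*}
The formula for $\Gamma$ is immediate. The values of $\varphi_p$ are
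multiples of $\bone$. Hence $B^{1|1}(\varphi_p;-)=0$, and in $b^{1|1}$ only
the terms $\mu_2(\varphi_p(\dots),a_0)$ survive. These give
$\sum_{j\le k}p_j\,\epsilon|\epsilon^{k-j}=(px^{-k-1})_-$.
\end{proof}

\paragraph{Negative cyclic homology.}
The polynomial $F'$ lies in $x^n(1+x^{-1}\mathfrak m[x^{-1}])$, so it has an
inverse in $L$, of degree $-n$. Consequently
$D=F'(1-\frac{u}{F'}\partial_x)$ is bijective on $L$, with inverse
\begin{equation}\label{eq:inverse}
D^{-1}h=\sum_{k\ge0}u^k\Big(\frac1{F'}\,\partial_x\Big)^k\frac h{F'} .
\end{equation}
The $k$-th term is divisible by $u^k$ and has degree at most
$\deg h-n-k(n+1)$, so the sum lies in $L$. Note that $D$ raises degrees by
exactly $n$.

Let $\cH=S[x]/D(S[x])$. This is the top cohomology of the twisted de Rham
differential $dF-u\,d$, with the symbol $dx$ suppressed. In other words, it
is the formal Brieskorn lattice of $F$.

\begin{Proposition}\label{prop:sigma}
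The homology $HC^-_*(\cA_n)$ is odd, and equals $\{h\in L_-: Dh\in S[x]\}$.
The map
\[ \sigma:\cH\longrightarrow HC^-_*(\cA_n),\qquad \sigma(p)=(D^{-1}p)_- , \]
is an isomorphism of $S$-modules. Every class is $\sigma(p)$ for a unique
$p\in S[x]$ of degree less than $n$.
\end{Proposition}

\begin{proof}
Since $D^{-1}L_-\subset L_-$, every even chain is a boundary. There are no
non-zero odd boundaries, so the first assertion follows from
Lemma~\ref{lem:dict}. The chain $\sigma(p)$ is a cycle, because
$D\sigma(p)=p-D\big((D^{-1}p)_+\big)$ is a polynomial. It vanishes exactly
when $D^{-1}p\in S[x]$, that is, when $p\in D(S[x])$. Any cycle $h$ equals
$\sigma(Dh)$, and $\deg Dh<n$. Finally, a non-zero element of $D(S[x])$ has
degree at least $n$, which gives the uniqueness.
\end{proof}

The same proof applies after setting $u=0$ or $t=0$, and $\sigma$ commutes
with these specializations. In particular $\sigma$ induces
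\begin{equation}\label{eq:HH}
R[x]/(F')=\cH/u\cH\;\cong\;HC^-_*(\cA_n)/uHC^-_*(\cA_n)=HH_*(\cA_n).
\end{equation}

\section{Categorical primitive forms}\label{sec:prim}

The axioms for a primitive form involve a connection and a pairing. We
compute both in terms of $\sigma$, and then state the axioms.

\paragraph{The connection.}
The Getzler-Gauss-Manin connection~\cite{Get} in the direction
$v\in\Der(R)$, and the connection of~\cite{CLT} in the direction $u$, are
defined by
\begin{align*}
u\nabla_v&=uv-b^{1|1}(v(\mu);-)-uB^{1|1}(v(\mu);-),\\
u^2\nabla_{\partial_u}&=u^2\partial_u+\tfrac u2\Gamma
 +\tfrac12b^{1|1}(\nu;-)+\tfrac u2B^{1|1}(\nu;-).
\end{align*}

\begin{Lemma}\label{lem:conn}
For $p\in S[x]$ we have
\[ u\nabla_v\,\sigma(p)=\sigma\big(u\,v(p)-v(F)p\big),\qquad
u^2\nabla_{\partial_u}\sigma(p)
 =\sigma\big((u^2\partial_u+F-\tfrac u2)p\big). \]
\end{Lemma}

\begin{proof}
Consider the operators $P=uv-v(F)$ and $Q=u^2\partial_u+F$ on $L$. By
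\eqref{eq:cochains} and Lemma~\ref{lem:dict}, a cycle $h$ satisfies
\[ u\nabla_vh=(Ph)_-,\qquad
u^2\nabla_{\partial_u}h=\big((Q+\tfrac u2)h-\tfrac12xDh\big)_-
=\big((Q+\tfrac u2)h\big)_- . \]
The last step uses that $Dh$ is a polynomial. Both $P$ and $Q$ preserve
$S[x]$, so for $h=\sigma(p)$ we may replace $h$ by $D^{-1}p$ in $(Ph)_-$ and
in $((Q+\frac u2)h)_-$. Now
\[ [P,D]=u\,v(F')-u\,v(F)'=0,\qquad [Q,D]=-u^2\partial_x+uF'=uD . \]
Thus $PD^{-1}=D^{-1}P$ and $(Q+\frac u2)D^{-1}=D^{-1}(Q-\frac u2)$.
\end{proof}

The operators on the right in Lemma~\ref{lem:conn} define the classical
Gauss-Manin connection of $\cH$, apart from the usual twist by $-\frac u2$
(compare~\cite{Shk1,Tu1}).

\paragraph{The higher residue pairing.}
For odd chains $\alpha=a_0|\cdots|a_i$ and $\beta=b_0|\cdots|b_j$ all of
whose letters are $\epsilon$, the chain-level Mukai pairing is
\begin{equation}\label{eq:mukai}
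\langle\alpha,\beta\rangle_\Muk=\sum\str\Big(c\mapsto
\mu\big(\alpha_1,\mu(\alpha_2,c,\beta_1),\beta_2\big)\Big);
\end{equation}
see \cite[Proposition 5.22]{She} and \cite[Section 2.3]{AT}. The sum runs
over all ways to write a cyclic rotation of $\alpha$ as a concatenation
$\alpha_1\alpha_2$ with $a_0$ in $\alpha_1$, and a cyclic rotation of
$\beta$ as $\beta_1\beta_2$ with $b_0$ in $\beta_1$. The overall sign is a
convention. We use that of~\cite{CLT}, for which
$\langle\epsilon,\epsilon|\epsilon^{n-1}\rangle_\Muk=1$; it is opposite to
that of~\cite{AT}. The pairing $\langle-,-\rangle_\hres$ is the continuous
$R$-bilinear extension of~\eqref{eq:mukai} with
$\langle u^k\alpha,u^l\beta\rangle_\hres
=(-1)^ku^{k+l}\langle\alpha,\beta\rangle_\Muk$. We write $g^*$ for the
result of replacing $u$ by $-u$ in $g$.

\begin{Lemma}\label{lem:mukai}
For $g,h\in L_-$ we have $\langle g,h\rangle_\hres=\Res(g^*hF')$. For
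$p,q\in R[x]$ with $\deg q<n$,
\begin{equation}\label{eq:hres}
\langle\sigma(p),\sigma(q)\rangle_\hres=\sum_{k\ge0}(-u)^k
\Res\Big(q\,\Big(\frac1{F'}\,\partial_x\Big)^k\frac p{F'}\Big).
\end{equation}
This lies in $R$ if $\deg p<n$, and in $R\oplus uR$ if $\deg p<2n$.
\end{Lemma}

\begin{proof}
We evaluate~\eqref{eq:mukai} on the two basis vectors. If $c=\bone$, the
inner product must be $\mu_2(\bone,b_0)=\epsilon$. Only the rotation of
$\alpha$ remains free, and the total is $(i+1)f_{i+j+2}\bone$. If
$c=\epsilon$, the inner product is a multiple of $\bone$, so the outer one
must be $\mu_2(a_0,\bone)=-\epsilon$. Only the rotation of $\beta$ remains
free, and the total is $-(j+1)f_{i+j+2}\,\epsilon$. The supertrace is
therefore
\[ (i+j+2)f_{i+j+2}=\Res(x^{-i-1}x^{-j-1}F'), \]
which proves the first formula.

The series $g^*h'$ has degree at most $-3$, so $\Res(g^*hF')=\Res(g^*Dh)$.
Take $g=\sigma(p)$ and $h=\sigma(q)=D^{-1}q$. Polynomials have no residue,
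so
\[ \langle\sigma(p),\sigma(q)\rangle_\hres=\Res\big(\sigma(p)^*q\big)
=\Res\big((D^{-1}p)^*q\big). \]
By~\eqref{eq:inverse} this is~\eqref{eq:hres}. The series under the $k$-th
residue has degree at most $\deg p-1-k(n+1)$, so its residue vanishes unless
$k(n+1)\le\deg p$. This gives the last assertion.
\end{proof}

\paragraph{The axioms.}
The Calabi-Yau structure on $A_n$ used in~\cite{CLT} is
\begin{equation}\label{eq:omega}
\omega=\sum_{l\ge0}(-1)^lc_l\;\epsilon|\epsilon^{n-1+l(n+1)}\,u^l,\qquad
c_l=\prod_{j=0}^{l-1}\big(n+j(n+1)\big),
\end{equation}
and the Euler vector field is
\[ E=\sum_{j=0}^{n-1}\Big(1-\frac j{n+1}\Big)t_j\partial_{t_j},
\qquad\text{so that}\qquad E(F)=F-\frac{xF'}{n+1}. \]
By Proposition~\ref{prop:coh}, $E$ is characterized by
$\KS(E)=[\varphi_F]=\frac12[\nu]$. (This vector field is denoted
$\KS^{-1}(\mu)$ in~\cite{CLT}. The normalization $\frac12[\nu]$ is spelled
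out in~\cite[Section 2]{Tu2}.)

\begin{Definition}[\cite{CLT}]
A class $\zeta\in HC^-_*(\cA_n)$ is a \emph{categorical primitive form}
lifting $\omega$ if the following hold for all $v_1,v_2,v_3\in\Der(R)$.
\begin{itemize}
\item[P0.] $\zeta|_{t=0}=\omega$.
\item[P1.] The map $\Der(R)\to HH_*(\cA_n)$,
 $v\mapsto u\nabla_v\zeta \bmod u$, is an isomorphism.
\item[P2.] $\langle u\nabla_{v_1}\zeta,u\nabla_{v_2}\zeta\rangle_\hres\in R$.
\item[P3.] $\langle u\nabla_{v_1}u\nabla_{v_2}\zeta,
 u\nabla_{v_3}\zeta\rangle_\hres\in R\oplus uR$.
\item[P4.] $(\nabla_{u\partial_u}+\nabla_E)\zeta=r\zeta$ for some $r\in\K$.
\end{itemize}
\end{Definition}

\paragraph{The associated Frobenius manifold.}
The product on $\Der(R)$ is the cup product transported by $\KS$. Its unit
is $\KS^{-1}(\bone)$, and the Euler field is $E$. The metric $\eta$ and the
genus zero potential $\cF$ are defined by
\begin{equation}\label{eq:frob}
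\begin{split}
\eta(v_1,v_2)&=\langle u\nabla_{v_1}\zeta,u\nabla_{v_2}\zeta\rangle_\hres,\\
\partial_i\partial_j\partial_k\cF&=\langle u\nabla_{\partial_i}
u\nabla_{\partial_j}\zeta,u\nabla_{\partial_k}\zeta\rangle_\hres\big|_{u=0},
\end{split}
\end{equation}
where $\partial_i=\partial/\partial\tau_i$ for flat coordinates $\tau_i$ of
$\eta$. The genus zero invariants are the values at the origin of $\eta$ and
of the derivatives of $\cF$ of order at least three.

\section{Invariants of $(\cA_n,\zeta)$}\label{sec:inv}

We now show that the image under $\sigma$ of Saito's form $dx$ is the only
categorical primitive form up to scale, and read off its invariants.

\paragraph{Existence and uniqueness.}
The form $dx$ is the class of the polynomial $1$ in $\cH$.

\begin{Theorem}\label{thm:primitive}
There is a unique categorical primitive form lifting $\omega$, namely
\[ \zeta=\sigma(1)
=\sum_{l\ge0}u^l\Big(\frac1{F'}\,\partial_x\Big)^l\frac1{F'} . \]
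The classes satisfying \textup{P1--P4} are exactly the multiples $c\zeta$
with $c\in\K^\times$.
\end{Theorem}

\begin{proof}
At $t=0$ we have $F'=x^n$ and
$(x^{-n}\partial_x)^lx^{-n}=(-1)^lc_l\,x^{-n-l(n+1)}$. Comparing
with~\eqref{eq:omega} gives P0.

Lemma~\ref{lem:conn} gives
\begin{equation}\label{eq:derivs}
u\nabla_v\zeta=-\sigma\big(v(F)\big),\qquad
u\nabla_{v_1}u\nabla_{v_2}\zeta
=\sigma\big(v_1(F)v_2(F)\big)-u\,\sigma\big(v_1v_2(F)\big).
\end{equation}
The polynomials $\partial_{t_j}F=x^j$ form a basis of $R[x]/(F')$, so P1
follows from~\eqref{eq:HH}. The polynomials $v(F)$ and $v_1v_2(F)$ have
degree less than $n$, and $v_1(F)v_2(F)$ has degree less than $2n$. So P2
and P3 follow from the last assertion of Lemma~\ref{lem:mukai}.

For any $p\in S[x]$ we have
\[ (n+1)\big(F-E(F)\big)p=xF'p=D(xp)+u(xp)' . \]
Add the two formulas of Lemma~\ref{lem:conn}, with $v=E$, and divide by $u$.
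Since $\sigma$ kills $D(xp)$, the result is
\begin{equation}\label{eq:euler}
(\nabla_{u\partial_u}+\nabla_E)\,\sigma(p)=\sigma(\Theta p+r_0p),
\end{equation}
where
\[ \Theta=u\partial_u+E+\frac{x\partial_x}{n+1},\qquad
r_0=\frac1{n+1}-\frac12 . \]
Taking $p=1$ gives P4. Clearly P1--P4 also hold for $c\zeta$ with
$c\in\K^\times$.

Conversely, suppose that $\sigma(p)$ satisfies P1 and P4, where $\deg p<n$.
Let $c\in\K$ be the value of $p$ at $x=t=u=0$. Under~\eqref{eq:HH}, the map
in P1 is $v\mapsto-v(F)\,p|_{u=0}$. It is onto, so $p|_{u=0}$ is a unit of
$R[x]/(F')$, and hence $c\ne0$. By \eqref{eq:euler} and the uniqueness in
Proposition~\ref{prop:sigma}, P4 says that $\Theta p=(r-r_0)p$. The operator
$\Theta$ kills constants and multiplies every other monomial in $x,t,u$ by a
positive rational number. Comparing constant terms gives $r=r_0$, and then
$\Theta p=0$ gives $p=c$. Finally, P0 forces $c=1$.
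\end{proof}

\begin{remark}
In~\cite{CLT}, $\omega$ is singled out as the unique weight-homogeneous lift
of $[\epsilon|\epsilon^{n-1}]$. This also follows from
Proposition~\ref{prop:sigma} at $t=0$. Up to a shift and a scale, the weights
of~\cite{CLT} give $x$ weight $1$ and $u$ weight $n+1$, so that $D$ is
homogeneous. The lifts are the series $D^{-1}(1+uq)$ with
$q\in\K[[u]][x]$ of degree less than $n$, and $1+uq$ is homogeneous only for
$q=0$.
\end{remark}

\paragraph{Comparison with Saito's Frobenius manifold.}
We recall the Frobenius manifold of the unfolding $F$ with primitive form
$dx$; see~\cite{Sai,ST,Dub}. The map $v\mapsto v(F)$ identifies $\Der(R)$
with $R[x]/(F')$, and this defines the product. The unit and the Euler field
correspond to the classes of $1$ and $F$. The metric is the residue pairing
\begin{equation}\label{eq:saito}
\eta^{\mathsf{Saito}}(v_1,v_2)=\Res\frac{v_1(F)\,v_2(F)}{F'} .
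\end{equation}
Here $1/F'\in L$ is the expansion at $x=\infty$, so the right hand side is
the sum of the residues at the zeros of $F'$.

\begin{Theorem}\label{thm:comparison}
The Frobenius structure on $\operatorname{Spf}R$ defined by $(\cA_n,\zeta)$
is equal to Saito's Frobenius structure defined by $(F,dx)$. Consequently
all genus zero categorical invariants of $\MF(\frac1{n+1}x^{n+1})$ agree
with Saito's invariants of $\frac1{n+1}x^{n+1}$.
\end{Theorem}

\begin{proof}
The products, the units and the Euler fields agree by
Proposition~\ref{prop:coh}. Substituting~\eqref{eq:derivs}
in~\eqref{eq:hres} gives
\begin{equation}\label{eq:answer}
\eta(v_1,v_2)=\Res\frac{v_1(F)\,v_2(F)}{F'},\qquad
\partial_i\partial_j\partial_k\cF
=-\Res\frac{\partial_iF\,\partial_jF\,\partial_kF}{F'} .
\end{equation}
The first formula is~\eqref{eq:saito}, so the metrics agree, and therefore
so do the flat coordinates. The second is exactly what~\eqref{eq:frob} gives
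for the class of $dx$ in $\cH$: modulo $u$, the operator $u\nabla_v$ on
$\cH$ is multiplication by $-v(F)$, and Saito's higher residue pairing is
the residue pairing. So the potentials agree as well.
\end{proof}

Replacing $\zeta$ and $dx$ by $c\zeta$ and $c\,dx$ multiplies the metric and
the potential by $c^2$ on both sides.

\begin{remark}
The minus sign in~\eqref{eq:answer} comes from the convention
\eqref{eq:frob} of~\cite{CLT}. Defining the potential by
$\eta(\partial_i\circ\partial_j,\partial_k)$ instead would replace $\cF$ by
$-\cF$ on both sides. As a check on the normalization, we recover the
numbers found in~\cite{CLT}, using their homogeneous flat coordinates
$\tau_j=-t_j+O(t^2)$. At the origin, \eqref{eq:answer} gives the two-point
and three-point functions $\delta_{i+j,n-1}$ and $\delta_{i+j+k,n-1}$. Let
$n\ge2$. A non-linear monomial containing $t_1$ has $E$-weight greater than
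$1$, so it occurs in no $\tau_j$. Along the $t_1$-axis we therefore have
$\partial_j=-\partial_{t_j}$, and
\[ \partial_1\partial_{n-1}^2\cF=\Res\frac{x^{2n-1}}{x^n+t_1}=-t_1=\tau_1 . \]
Hence $\langle x,x,x^{n-1},x^{n-1}\rangle=1$.
\end{remark}

\end{document}
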